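\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ke}{K_7^{=}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the sharp density bound\\
for $\Ke$ minors in 5-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\Ke$ for the graph on seven vertices whose nonedges form a matching of size two. Chang, Deng, Tang and Yang proved that $4n-9$ edges force a $\Ke$ minor in a 5-connected graph of order $n\ge7$. Their argument rests on several extremal theorems for rooted minors. We give a short proof whose only external ingredient is Menger's theorem. The induction keeps one distinguished vertex in all separators of size at most four. This makes it unnecessary to analyse separations of order five.

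\medskip
\noindent\textbf{Keywords}\quad Graph minor, extremal function, connectivity, edge contraction.

\smallskip
\noindent\textbf{MSC 2020}\quad 05C35, 05C83, 05C40.
\end{abstract}

\section{Introduction}
We work with finite simple graphs and write $e(G)$ for the number of edges of $G$. Mader~\cite{Mad68} showed that $4n-9$ edges force a $K_6$ minor in a graph of order $n\ge6$. Jakobsen~\cite{Jak72} showed that the same number of edges forces a minor isomorphic to $K_7$ with two edges removed, unless the graph is built by gluing copies of $K_6$ along triangles. His theorem does not specify which two edges are removed. We denote $K_7$ with two independent edges removed by $\Ke$, and $K_7$ with one edge removed by $K_7^-$.

Norin and Totschnig~\cite{NT25} treated the case of two removed edges with a common end. Dvo\v r\'ak, Norin and Rahman~\cite{DNR26} obtained a $\Ke$ minor in 5-connected graphs with at least $4n-7$ edges. They conjectured the following sharp form, which was proved by Chang, Deng, Tang and Yang~\cite[Theorem~1.1]{CDTY26}.

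\begin{theorem}\label{thm:main}
If $G$ is a 5-connected graph of order $n\ge7$ and $e(G)\ge4n-9$, then $G$ has a $\Ke$ minor.
\end{theorem}

The proof in~\cite{CDTY26} uses Dvo\v r\'ak's extremal theorem for five roots~\cite{Dvo26}, the rooted-minor, reduction and density theorems of~\cite{DNR26}, and a four-root theorem of~\cite{NT25}. It adds a further five-root theorem and passes through the bound $4n-8$. More recently, Kawarabayashi and Simon~\cite{KS26} and Erginsoy~\cite{Erg26} found a $K_7^-$ minor in every 5-connected graph with at least $4n-8$ edges other than $K_{2,2,2,2}$. Their proofs also depend on~\cite{Dvo26,DNR26}, and their theorem does not cover graphs with exactly $4n-9$ edges. We prove Theorem~\ref{thm:main} without using any of these results.

Our induction is on graphs $G$ with a distinguished vertex $r$. Put
\[
H=G-r,\qquad T=N_G(r),\qquad \dd Y=N_H(Y)\setminus Y\quad\text{for }Y\subseteq V(H).
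\]
Note that the \emph{boundary} $\dd Y$ never includes $r$. We need three definitions.
\begin{itemize}
\item $G$ is \emph{anchored at $r$} if every nonempty $Y\subseteq V(H)$ with $|\dd Y|\le4$ meets $T$.
\item A \emph{twin} is a set $U\subseteq V(H)$ with $|\dd U|=3$ that can be partitioned into two adjacent connected sets, its \emph{halves}, each adjacent to all four vertices of $\dd U\cup\{r\}$.
\item A \emph{linked pair} consists of disjoint nonadjacent twins $U,U'$ such that a single component of $H-(U\cup U')$ contains three disjoint paths from $\dd U$ to $\dd U'$. Paths of length zero are allowed.
\end{itemize}
The statement that we prove by induction is the following.

\begin{theorem}\label{thm:anchored}
Let $G$ be a graph of order $n\ge4$ that is anchored at $r$ and has no $\Ke$ minor and no linked pair. Then $e(G)\le4n-9$. If equality holds, then $r$ lies in a $K_6$ subgraph.
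\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:anchored}]
Let $G$ be 5-connected, of order $n\ge7$ and without a $\Ke$ minor, and let $r$ be any vertex. If a nonempty set $Y\subseteq V(H)$ avoids $T$, then $\dd Y$ separates it from $r$. Hence $G$ is anchored at $r$. It has no linked pair $U,U'$, since the four vertices of $\dd U\cup\{r\}$ would separate $U$ from $U'$. It has no $K_6$ subgraph, since a component outside that subgraph would have five neighbours in it and give a $K_7^-$ minor. Theorem~\ref{thm:anchored} now gives $e(G)\le4n-10$.
\end{proof}

The bound cannot be improved. As noted in~\cite{DNR26}, a 5-connected plane triangulation together with a universal vertex has $4n-10$ edges and no $\Ke$ minor. Linked pairs must be excluded in Theorem~\ref{thm:anchored}, because joining $K_4$ completely to a matching of size $t$ gives a graph with $4n-10+t$ edges and no $\Ke$ minor. This example is due to Norin and Totschnig; see~\cite{DNR26}. The paper~\cite{CDTY26} generalizes Theorem~\ref{thm:main} in a different direction, to $4$-bilight graphs. We neither use nor reprove that generalization.

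Several of our ideas come from earlier work. Contracting edges that lie in few triangles goes back to Mader~\cite{Mad68}, and replacing one side of a separation by a clique is used throughout~\cite{NT25,DNR26}. A twin is a rooted $K^*_{4,2}$ model of~\cite{NT25}, in the normal form of~\cite[Lemma~3.2]{CDTY26}. In Lemma~\ref{lem:split} we move one end of a contracted edge into a half of a twin, a device taken from the proof of~\cite[Theorem~3.3]{CDTY26}. The final inspection of a neighbourhood is adapted from~\cite[Section~3]{NT25}. What is new is the inductive statement, Theorem~\ref{thm:anchored}, together with the elimination of twins in Lemma~\ref{lem:noexposed}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:twins} shows that a linked pair in $G/ru$ gives a $\Ke$ minor of $G$ when both twins are adjacent to both $r$ and $u$. Section~\ref{sec:minimal} shows that these adjacencies are always present in a minimal counterexample, and deduces that such a graph is 5-connected. Section~\ref{sec:proof} completes the proof.

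\section{Preliminaries}\label{sec:prelim}
A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. We identify components with their vertex sets. An \emph{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last. We often use the fact that disjoint connected sets in a connected graph can be enlarged to a partition of its vertices into connected sets.

In every graph derived from $G$, the distinguished vertex is still $r$. If a set containing $r$ is contracted, the new vertex is again called $r$.

The \emph{excess} of a graph is
\[
\eps(G)=e(G)-4|V(G)|+10.
\]
Thus $e(G)=4|V(G)|-9$ means $\eps(G)=1$. The cliques $K_1,K_2,K_3,K_4$ have excess $6,3,1,0$, respectively.

A \emph{cut} is a partition $(Y,S,W)$ of $V(H)$ whose \emph{sides} $Y,W$ are nonempty and nonadjacent. Its \emph{order} is $|S|$, which may be zero. Let $G_W$ be obtained from $G-Y$ by making $S\cup\{r\}$ a clique, and define $G_Y$ symmetrically. If $G$ has $m$ nonedges within $S\cup\{r\}$, then counting vertices and edges gives
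\begin{equation}\label{eq:cut}
\eps(G)=\eps(G_Y)+\eps(G_W)-\eps(K_{|S|+1})-m.
\end{equation}

A \emph{clique model rooted at $Z$} consists of $|Z|$ disjoint, pairwise adjacent connected sets, each containing one vertex of $Z$. We say that the side $Y$ \emph{completes} $S$ if $G-W$ has a clique model rooted at $S\cup\{r\}$. In that case $G_W$ is a minor of $G$.

\begin{lemma}\label{lem:inherit}
Let $G$ be anchored at $r$. Delete a set $D\subseteq V(H)$, join $r$ to every vertex of $\dd D$, and add any further edges. The resulting graph is anchored at $r$. In particular, this holds for $G_Y$ and $G_W$, and for $G/ru$ when $u\in T$.
\end{lemma}
\begin{proof}
A nonempty set avoiding $r$ and its neighbours in the new graph avoids both $T$ and $\dd D$. It therefore has at least five boundary vertices in $H$, none of which is deleted.
\end{proof}

\section{Twins}\label{sec:twins}
Given a linked pair $U,U'$, enlarge its three paths to a partition of their component into connected sets $A_1,A_2,A_3$. Each $A_i$ contains one vertex of $\dd U$ and one of $\dd U'$, so it is adjacent to all four halves. Since the component is connected, we can number the sets so that $A_2$ is adjacent to $A_1$ and $A_3$. We call $A_1,A_2,A_3$ a \emph{frame} of the pair.

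\subsection{Splitting the distinguished vertex}

\begin{lemma}\label{lem:split}
Let $R_1,R_2$ be disjoint adjacent connected sets of $G$ whose union contains $r$, and let $G'$ be obtained by contracting this union. Let $U,V$ be disjoint nonadjacent subsets of $V(G')\setminus\{r\}$, and suppose that one of the following holds in $G'$.
\begin{enumerate}
\item $U,V$ is a linked pair.
\item $U$ is a twin, $\dd U\cup\{r\}$ is a clique, and $V$ is connected and adjacent to every vertex of $\dd U$.
\end{enumerate}
If each of $U,V$ is adjacent in $G$ to both $R_1$ and $R_2$, then $G$ has a $\Ke$ minor.
\end{lemma}
\begin{proof}
In case (2), each vertex of $\dd U$ is adjacent to $R_1$ or $R_2$, so we may assume that $R_1$ is adjacent to at least two of them. In both cases, each half of $U$ is adjacent to some $R_i$, and each $R_i$ is adjacent to some half. We can therefore name the halves $P,Q$ so that $P$ is adjacent to $R_1$ and $Q$ to $R_2$.

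In case (1), name the halves $P',Q'$ of $V$ in the same way, let $A_1,A_2,A_3$ be a frame, and put $A_4=R_1\cup P'$ and $B=Q'$. In case (2), let $A_1,A_2,A_3$ be the single vertices of $\dd U$, and put $A_4=R_1$ and $B=V$.

In either case, at most one pair among $A_1,\ldots,A_4$ is nonadjacent. Each of the three sets $P$, $Q\cup R_2$ and $B$ is adjacent to every $A_i$, and $Q\cup R_2$ is adjacent to both $P$ and $B$. These seven disjoint connected sets form a $\Ke$ model.
\end{proof}

\subsection{Finding twins}

\begin{lemma}\label{lem:clique}
Let $G$ be anchored at $r$ and have no $\Ke$ minor, and let $C\subseteq T$ be a clique of size five.
\begin{enumerate}
\item For each 3-set $S\subseteq C$, the component of $H-S$ containing $C\setminus S$ is a twin with boundary $S$.
\item For each component $V$ of $H-C$, there is a twin $U$, disjoint from and nonadjacent to $V$, with $\dd V\subseteq\dd U\subseteq C$.
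\end{enumerate}
\end{lemma}
\begin{proof}
For (1), enlarge the two vertices of $C\setminus S$ to a partition of the component into two connected sets.

For (2), suppose that $|\dd V|\ge4$. Either $\dd V=C$, or $V$ meets $T$ because $G$ is anchored. Thus $V$ has five neighbours in the clique $C\cup\{r\}$, which gives a $K_7^-$ minor. Hence $|\dd V|\le3$. Apply (1) to a 3-set $S$ with $\dd V\subseteq S\subseteq C$. The resulting twin and $V$ are distinct components of $H-S$.
\end{proof}

Call a twin $U$ \emph{exposed} if $U\cup\dd U\ne V(H)$ and $G-U$ has a clique model rooted at $\dd U\cup\{r\}$. Equivalently, $U$ is one side of a cut of order three whose other side completes $\dd U$.

\begin{lemma}\label{lem:exposed}
\leavevmode
\begin{enumerate}
\item Both twins of a linked pair are exposed.
\item Let $G$ be anchored at $r$ and have no $\Ke$ minor, and let $(Y,S,W)$ be a cut of order three in which $Y$ completes $S$. If $G_W$ has a linked pair, then $G$ has an exposed twin $U\subsetneq W$. If $r$ lies in a $K_6$ subgraph of $G_W$, then $G$ has an exposed twin $U\subseteq W$.
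\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $U,U'$ be a linked pair with frame $A_1,A_2,A_3$, and let $P',Q'$ be the halves of $U'$. The sets $A_1\cup P'$, $A_2$, $A_3$ and $Q'\cup\{r\}$ form the required model in $G-U$. The argument for $U'$ is symmetric.

For (2), we find a twin $U$ of $G_W$ that avoids $S$, such that $G_W-U$ has a clique model rooted at $\dd U\cup\{r\}$. This suffices. The edges meeting $U$ are the same in $G$ and $G_W$, so $U$ is a twin of $G$ with the same boundary. The model lifts to $G-U$ because $Y$ completes $S$, and $Y$ lies outside $U\cup\dd U$.

Suppose that $G_W$ has a linked pair. Since $S$ is a clique of $G_W$, one of the two twins avoids $S$. It has the required model by (1). It is not all of $W$, since the other twin lies outside it and its boundary.

Now suppose that $C\cup\{r\}$ is a clique of size six in $G_W$. We apply Lemma~\ref{lem:clique} to $G_W$, which is an anchored minor of $G$. If $S\subseteq C$, use its first part. Otherwise $S\setminus C$ lies in one component $V$ of $G_W-(C\cup\{r\})$, and $S\subseteq V\cup\dd V$ in $G_W$; use its second part. In both cases we get a twin $U$ avoiding $S$ for which $\dd U\cup\{r\}$ is itself a clique of $G_W$.
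\end{proof}

\section{Minimal counterexamples}\label{sec:minimal}
In this section $(G,r)$ is a counterexample to Theorem~\ref{thm:anchored} of minimum order $n$. Thus $G$ is anchored at $r$, has no $\Ke$ minor and no linked pair, and satisfies
\begin{equation}\label{eq:counter}
\eps(G)\ge1,\qquad\text{and if $\eps(G)=1$, then $r$ lies in no $K_6$ subgraph.}
\end{equation}
The only graph of order four, five or six with positive excess is $K_6$, so $n\ge7$. All the smaller graphs to which we apply minimality are anchored at $r$ by Lemma~\ref{lem:inherit}.

\begin{lemma}\label{lem:twocuts}
Every cut of order at most two has order exactly two and has a side consisting of one vertex.
\end{lemma}
\begin{proof}
Otherwise there is a cut $(Y,S,W)$ of order $k\le2$ with $|Y|,|W|\ge k$. Choose $k$ minimum. Then $H$ has no cut of order less than $k$, so every component of $H[Y]$ has boundary $S$.

We have $|Y\cap T|\ge k$, since otherwise $Y\setminus T$ would be nonempty with at most three boundary vertices. By Menger's theorem, $H$ has $k$ disjoint $S$--$(Y\cap T)$ paths, and they lie in $Y\cup S$. If $k\ge1$, enlarge them to a partition of $Y\cup S$ into connected sets $B_s\ni s$, for $s\in S$. These sets meet $T$, and they are adjacent if $k=2$. So $Y$ completes $S$, as it also does trivially when $k=0$.

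Suppose that $G_W$ has a linked pair $U,U'$. If both twins avoid $S$, they form a linked pair of $G$, since an added edge within $S$ can be replaced by a path through $Y$. So assume that $U$ meets $S$. In $G_W$ we then have $S\subseteq U\cup\dd U$, and $U'$ avoids $S$. If both halves of $U$ meet $S$, add each $B_s$ to the half containing $s$. Otherwise add all of $Y$ to the half meeting $S$. This shows that $U\cup Y$ is a twin of $G$ with the boundary that $U$ had in $G_W$. It forms a linked pair with $U'$, using the same component and paths. This is a contradiction.

By symmetry, both $G_Y$ and $G_W$ are smaller minors of $G$ without linked pairs. Each has excess at most one if it has at least four vertices, by minimality, and also if it has three. It can have two vertices only when $k=0$, and its excess is then three. For $k=0,1,2$, equation~\eqref{eq:cut} therefore bounds $\eps(G)$ by $3+3-6$, by $1+1-3$ and by $1+1-1-m$, respectively. Hence $k=2$, $m=0$ and $\eps(G)=\eps(G_W)=1$. By minimality, $r$ lies in a $K_6$ subgraph of $G_W$. Since $m=0$, this is a subgraph of $G$, contrary to~\eqref{eq:counter}.
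\end{proof}

\begin{lemma}\label{lem:apart}
If $U,U'$ are disjoint nonadjacent twins of $G$, then neither $\dd U$ nor $\dd U'$ lies in a single component of $H-(U\cup U')$.
\end{lemma}
\begin{proof}
The sets $U\cup\dd U$ and $U'\cup\dd U'$ have at least five vertices each. A cut of order at most two separating them would have at least three vertices on each side, contrary to Lemma~\ref{lem:twocuts}. Menger's theorem therefore gives three disjoint paths between these sets, which we may take to be $\dd U$--$\dd U'$ paths in $H-(U\cup U')$. If either boundary lay in one component, then $U,U'$ would be a linked pair.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:noexposed}
$G$ has no exposed twin.
\end{lemma}
\begin{proof}
Let $U$ be an inclusionwise minimal exposed twin, with halves $P,Q$. Put $S=\dd U$ and $W=V(H)\setminus(U\cup S)$. Since $W$ completes $S$, the graph $G_U$ is a smaller minor of $G$. It has no linked pair, by Lemma~\ref{lem:exposed}(2) and the choice of $U$. Hence
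\begin{equation}\label{eq:thin}
\eps(G_U)\le1.
\end{equation}

We define a minor $G^*$ on $V(G)\setminus U$. If $S\cap T=\varnothing$, contract $U$ into $r$. Otherwise choose a vertex of $S\cap T$, and contract $P$ and $Q$ into the other two vertices of $S$, one into each. In the second case $U$ completes $S$ and $G^*=G_W$. Put $H^*=G^*-r$, and call an edge of $H^*$ \emph{new} if it is not an edge of $H$. New edges occur only in the second case, and they belong to the triangle on $S$.

\smallskip\noindent\emph{Step 1. The graph $G^*$ has no linked pair.}
Suppose that $U_1,U_2$ is one. If both twins meet $S$, then $S$ is not a clique of $G^*$, so $G^*$ was obtained by contracting $U\cup\{r\}$. Both twins are adjacent in $G$ to $P$ and to $Q$. Lemma~\ref{lem:split}(1), with $R_1=P\cup\{r\}$ and $R_2=Q$, then gives a $\Ke$ minor.

We may thus assume that $U_2$ avoids $S$. It is then a twin of $G$ with the same boundary, and it is nonadjacent to $U$. Its boundary lies in one component $M$ of $H^*-(U_1\cup U_2)$.

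If $U_1$ also avoids $S$, it too is a twin of $G$. Every new edge within $M$ can be replaced by a path through $U$. So $\dd U_2$ lies in one component of $H-(U_1\cup U_2)$, contrary to Lemma~\ref{lem:apart}.

Hence $U_1$ contains a vertex $c\in S$. If there is a new edge $ab$ within $M$, then $S=\{a,b,c\}$ is a triangle of $H^*$, and $a,b$ belong to the boundary of $U_1$ in $H^*$. The half of $U_1$ not containing $c$ is adjacent to both $a$ and $b$. It avoids $S$, so it meets no new edge. Thus $ab$ can be replaced by a path of $H$ through that half. Whether or not such an edge exists, $\dd U_2$ lies in one component of $H-(U\cup U_2)$. This contradicts Lemma~\ref{lem:apart} for the twins $U,U_2$.

\smallskip\noindent\emph{Step 2. Counting edges.}
By Step 1 and minimality, $\eps(G^*)\le1$. Since $G_U-U$ is a $K_4$ and has excess zero, $\eps(G-U)=\eps(G)-\eps(G_U)\ge0$. If $S\cap T=\varnothing$, then $G^*$ has three more edges than $G-U$, a contradiction. So $U$ completes $S$ and $G^*=G_W$. With $m$ as in~\eqref{eq:cut}, inequality~\eqref{eq:thin} gives
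\[
1\le\eps(G)=\eps(G_U)+\eps(G_W)-m\le1+\eps(G_W)-m.
\]

If $\eps(G_W)\le0$, then $m=0$ and $\eps(G)=\eps(G_U)=1$. By minimality, $r$ lies in a $K_6$ subgraph of $G_U\subseteq G$, contrary to~\eqref{eq:counter}.

Hence $\eps(G_W)=1$ and $m\le1$. By minimality, $r$ lies in a $K_6$ subgraph of $G_W$, so Lemma~\ref{lem:exposed}(2) gives a twin $U'\subseteq W$ of $G$. As $m\le1$, the set $S=\dd U$ is connected in $H$. This contradicts Lemma~\ref{lem:apart} for $U,U'$.
\end{proof}

For $u\in T$, let $t(u)=|N_G(u)\cap T|$. This is the number of triangles containing $ru$.

\begin{lemma}\label{lem:contract}
Every $u\in T$ satisfies $t(u)\ge\eps(G)+2\ge3$. If $t(u)=3$, then $\eps(G)=1$ and $r$ lies in a $K_6$ subgraph of $G/ru$.
\end{lemma}
\begin{proof}
Suppose that $G/ru$ has a linked pair, and let $U$ be either of its twins. In $H$ the set $U$ has at most four boundary vertices, so it is adjacent to $r$ in $G$. It is also adjacent to $u$. Otherwise it would be a twin of $G$, and the model in $(G/ru)-U$ given by Lemma~\ref{lem:exposed}(1) would lift to $G-U$. Then $U$ would be exposed in $G$, contrary to Lemma~\ref{lem:noexposed}. Now Lemma~\ref{lem:split}(1), with $R_1=\{r\}$ and $R_2=\{u\}$, gives a $\Ke$ minor.

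So $G/ru$ has no linked pair. Since $\eps(G/ru)=\eps(G)+3-t(u)$, both assertions follow from minimality.
\end{proof}

\begin{lemma}\label{lem:threecuts}
The graph $H$ is 3-connected. If $(Y,S,W)$ is a cut of order three, then $S$ is independent and some $u\in T$ has $t(u)=3$.
\end{lemma}
\begin{proof}
In $H$, vertices of $T$ have degree at least three by Lemma~\ref{lem:contract}, and the others have degree at least five because $G$ is anchored. Lemma~\ref{lem:twocuts} now shows that $H$ is 3-connected.

By~\eqref{eq:cut} and symmetry, assume that $\eps(G_W)\ge1$. Then $Y$ does not complete $S$. Otherwise minimality would give a linked pair in $G_W$ or a $K_6$ subgraph of $G_W$ containing $r$, and Lemma~\ref{lem:exposed}(2) would give an exposed twin of $G$.

Let $L=H[(Y\cup S)\cap T]$. We use a standard construction of a rooted triangle, as in~\cite[Lemma~13]{KS26}. If $L$ has a cycle, Menger's theorem gives three disjoint paths from $S$ to it within $H[Y\cup S]$. Divide the cycle into three arcs, each containing the end of one path. The paths with their arcs, together with $\{r\}$, show that $Y$ completes $S$. Hence $L$ is a forest.

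Since $G$ is anchored, there is a vertex $u\in Y\cap T$. Every vertex $y\in Y\cap T$ has degree $t(y)\ge3$ in $L$. The tree of $L$ containing $u$ therefore has at least $t(u)$ leaves, all in $S$. It follows that $t(u)=3$ and that all three vertices of $S$ are leaves of this tree. As $L$ is induced, $S$ is independent.
\end{proof}

\begin{lemma}\label{lem:five}
Every $u\in T$ satisfies $t(u)\ge4$, and $G$ is 5-connected.
\end{lemma}
\begin{proof}
Suppose that $t(u)=3$. By Lemma~\ref{lem:contract}, $\eps(G)=1$ and $G/ru$ has a clique $C\cup\{r\}$ of size six.

If $n=7$, then $G$ has exactly two nonedges. They have a common end $z$, since $G$ is not $\Ke$. The two nonneighbours of $z$ have only four neighbours outside themselves, so $z\ne r$ because $G$ is anchored at $r$. Thus $G-z$ is a $K_6$ containing $r$, contrary to~\eqref{eq:counter}.

If $n\ge8$, let $V$ be a component of $H-(C\cup\{u\})$. Lemma~\ref{lem:clique}(2) gives a twin $U$ of $G/ru$, disjoint from and nonadjacent to $V$, whose boundary in $H-u$ is a triangle $S\subseteq C$ containing that of $V$. The boundaries of $U$ and $V$ in $H$ are contained in $S\cup\{u\}$. This set has no three independent vertices, so by Lemma~\ref{lem:threecuts} both boundaries equal $S\cup\{u\}$. Also $U$ and $V$ meet $T$, since $G$ is anchored. Lemma~\ref{lem:split}(2), with $R_1=\{r\}$ and $R_2=\{u\}$, gives a $\Ke$ minor. This proves the first assertion.

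By Lemma~\ref{lem:threecuts}, there is now no cut of order at most three. So no separating set of $G$ of size at most four contains $r$. If such a set avoided $r$, deleting it would leave a component containing neither $r$ nor a vertex of $T$. This is impossible because $G$ is anchored.
\end{proof}

\section{Proof of Theorem~\ref{thm:anchored}}\label{sec:proof}
Suppose that the theorem fails, and let $(G,r)$ be a counterexample of minimum order $n$. By Section~\ref{sec:minimal}, $n\ge7$ and $G$ is 5-connected. As we saw when deducing Theorem~\ref{thm:main}, it follows that $G$ has no $K_6$ subgraph and that, whichever vertex is distinguished, $G$ is anchored and has no linked pair. Thus $(G,v)$ is a counterexample of minimum order for \emph{every} vertex $v$. By Lemmas~\ref{lem:contract} and~\ref{lem:five}, every edge of $G$ lies in at least $\max\{4,\eps(G)+2\}$ triangles.

Let $v$ have minimum degree $d$. Then $d\ge5$ and $d\ge\eps(G)+3$. If $d\ge8$, then
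\[
\eps(G)\ge\tfrac12(d-8)n+10\ge d+2,
\]
a contradiction. Each vertex of $N(v)$ has at most $d-5$ nonneighbours among the other vertices of $N(v)$. Since $G$ has no $K_6$ subgraph, $d\in\{6,7\}$.

Extend the complement of $G[N(v)]$ to an edge-maximal graph $F$ on $N(v)$ of maximum degree at most $d-5$. If $d=6$, then $F=3K_2$. If $d=7$, then $F$ consists of cycles and at most one component $K_1$ or $K_2$, so it is one of
\[
C_7,\qquad C_3\sqcup C_4,\qquad C_6\sqcup K_1,\qquad 2C_3\sqcup K_1,\qquad C_5\sqcup K_2.
\]

We claim that the ends of some edge $f$ of $F$ are joined in $G$ by a path with no internal vertex in $N[v]$. If $G-N[v]$ has a component, that component has at least five neighbours in $N(v)$. Two of them are adjacent in $F$, since $F$ has no independent set of size five. Otherwise $n=d+1$, and $G$ has at most two nonedges if $d=6$ and at most five if $d=7$. In both cases $F$ has more edges than this, so one of them is an edge of $G$. This proves the claim.

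When $F=C_3\sqcup C_4$, we can moreover choose $f$ on the 4-cycle. Indeed, deleting $v$ and the three vertices of $C_3$ leaves $G$ connected. Take a shortest path in the remaining graph from one pair of opposite vertices of $C_4$ to the other pair.

Contracting the path to a single edge gives a minor on $N[v]$ whose nonedges all belong to $F-f$. If $d=6$, this minor contains $\Ke$. If $d=7$, then $F-f$ is contained in one of the three graphs below. Here $x_1,x_2,\ldots$ are consecutive vertices of $P_7$, $C_5$ or $P_4$, and $y_1,y_2,y_3$ are the vertices of $C_3$. Contract the indicated edge of the minor to a vertex $w$.
\begin{center}
\begin{tabular}{lll}
\toprule
Graph containing $F-f$&Contracted edge&Possible nonedges afterwards\\
\midrule
$P_7$&$x_3x_6$&$x_1x_2,\ x_4x_5$\\
$C_5\sqcup2K_1$&$x_1x_3$&$wx_2,\ x_4x_5$\\
$C_3\sqcup P_4$&$y_1x_2$&$y_2y_3,\ x_3x_4$\\
\bottomrule
\end{tabular}
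\end{center}
In each row seven vertices remain, and the two possible nonedges are independent. Hence $G$ has a $\Ke$ minor. This contradiction establishes Theorem~\ref{thm:anchored}, and Theorem~\ref{thm:main} follows.\qed

\end{document}
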